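\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def \R {\mathbb R}
\def \C {\mathbb C}
\def \gg {\mathfrak g}
\def \gu {\mathfrak u}
\def \gv {\mathfrak v}
\def \inv {^{-1}}
\def \norm#1{\Vert #1 \Vert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Invariant distributions and the Beta integral]
{Invariant Distributions and the Beta Integral:\\
A short proof of the Kashiwara-Vergne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two elements of a complex Lie algebra define a Fuchsian equation with
singular points $0,1,\infty$. We express the Jacobian of its monodromy map
through the determinant of a matrix Beta integral, and evaluate this
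determinant by an integration by parts. The result is a short,
self-contained proof of the Kashiwara-Vergne conjecture on the convolution
of germs of invariant distributions, for an arbitrary Lie group.
\end{abstract}

\maketitle

\section{Introduction}

The exponential map allows one to compare harmonic analysis on a Lie group
$G$, near the identity, with harmonic analysis on its Lie algebra $\gg$. The
basic result of this kind is Duflo's isomorphism \cite{duflo}, which matches
the convolutions on $\gg$ and on $G$ for invariant distributions supported
at the origin. Kashiwara and Vergne \cite{kv} conjectured that the same is
true for germs of invariant distributions. They reduced the question to a
pair of equations involving the Campbell-Hausdorff series, which they solved
for solvable $\gg$. Rouvi\`ere \cite{rouviere} then treated
$\mathfrak{sl}(2,\R)$, and Vergne \cite{vergne} the quadratic Lie algebras.

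The conjecture on distributions was proved by Andler, Dvorsky and Sahi
\cite{ads} when one factor has point support, and by Andler, Sahi and
Torossian \cite{ast} in general. These proofs rest on Kontsevich's
quantization \cite{konts}, and so does the solution of the Kashiwara-Vergne
equations by Alekseev and Meinrenken \cite{am}, which builds on
\cite{torossian}. A second approach, through Drinfeld associators, is due to
Alekseev and Torossian \cite{at} and to Alekseev, Enriquez and Torossian
\cite{aet}. The formal version of the equations can also be reached through
the Goldman-Turaev Lie bialgebra \cite{an,akkn}, or through the double
shuffle relations for multiple zeta values \cite{km}.

In this paper we prove the theorem of \cite{ast} with none of these
theories. The tools are one ordinary differential equation and the classical
properties of the Gamma function.

We first state the theorem. Let $G$ be a finite dimensional real Lie group.
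For $X\in\gg$ near $0$, and $u$ a distribution supported near $0$, put
\begin{equation}
q(X)=\det\left(\frac{\sinh(\ad X/2)}{\ad X/2}\right)^{1/2},
\qquad \eta(u)=\exp_*(qu).
\end{equation}
A {\em germ} will mean the germ $\gu$ at $0$ of a distribution $u$ on $\gg$;
then $\eta(\gu)$ is a germ of distribution at $1\in G$. On any Lie algebra,
an element $A$ defines the adjoint vector field
\[
(L_A\phi)(X)=\frac d{ds}\Big|_{s=0}\phi(\Ad(e^{sA})X).
\]
The germ $\gu$ is {\em invariant} if $\langle u,L_A\phi\rangle=0$ for all
$A\in\gg$ and all test functions $\phi$ supported in some fixed neighborhood
of $0$. Let $C_0[\gu]$ be the cone of limits of sequences $a_nX_n$, where
$a_n>0$, $X_n\in\supp u$ and $X_n\to0$. Two germs $\gu,\gv$ are
{\em compatible} if $C_0[\gu]$ and $-C_0[\gv]$ have no nonzero vector in
common. Under this condition both convolutions below make sense; their
definition is recalled in \ref{s-germs}.

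\begin{theorem}[Kashiwara-Vergne conjecture]\label{main}
For all compatible invariant germs $\gu$ and $\gv$,
\begin{equation}
\eta(\gu\ast_{\gg}\gv)=\eta(\gu)\ast_G\eta(\gv).
\end{equation}
\end{theorem}

Following \cite{kv}, we interpolate between the two sides. Let
$Z_t(X,Y)=t\inv\log(e^{tX}e^{tY})$, with $Z_0(X,Y)=X+Y$. Given a smooth
function $\phi$ on $\gg$, define, for $t\in[0,1]$ and $X,Y$ near $0$,
\begin{equation}\label{=ft}
f_t(X,Y)=\frac{q(tX)\,q(tY)}{q(tZ_t(X,Y))}\,\phi(Z_t(X,Y)).
\end{equation}
The two sides of the theorem correspond to the values of
$\langle u\otimes v,f_t\rangle$ at $t=0$ and $t=1$. So the problem is to
write $\partial_tf_t$ as a sum of derivatives along adjoint vector fields.

For this we use the simply connected complex Lie group $G_\C$ with Lie
algebra $\gg_\C=\gg\otimes\C$. For $w=(x,y)\in\gg_\C^2$ near $0$, consider
the equation
\begin{equation}\label{=fuchs}
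F'(z)F(z)\inv=\omega(z),\qquad \omega(z)=\frac xz+\frac y{z-1},
\end{equation}
where $F$ takes its values in $G_\C$. On the lower half plane it has
solutions $F_0,F_1,F_\infty$ which behave like $z^x$, $(z-1)^y$, $z^{x+y}$
at $0,1,\infty$ respectively. They are related by constants,
$F_p=F_\infty c_p$ for $p=0,1$, and we regard $c=(c_0,c_1)\in G_\C^2$ as a
function of $w$.

If $g$ is any holomorphic map from an open subset of $\gg_\C^2$ to $G_\C^2$,
define an endomorphism $D_g(w)$ of the Lie algebra $\gg_\C^2$, and the
{\em Jacobian} $J_g$, by
\begin{equation}\label{=jacdef}
D_g(w)A=A+g(w)\inv(L_Ag)(w),\qquad J_g(w)=\det D_g(w).
\end{equation}
Sections 3 and 4 contain the proof of the following result.

\begin{theorem}\label{monodromy}
1. The map $c$ is holomorphic near $0$, $c(0)=1$, and
\begin{equation}\label{=product}
e^{2\pi i\Ad(c_0)x}\,e^{2\pi i\Ad(c_1)y}=e^{2\pi i(x+y)}.
\end{equation}
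2. Its Jacobian is
\begin{equation}\label{=jacobian}
J_c(x,y)=\frac{\det\Gamma(1-\ad x)\,\det\Gamma(1-\ad y)}
{\det\Gamma(1-\ad x-\ad y)}.
\end{equation}
\end{theorem}

The first formula accounts for $Z_t$ in (\ref{=ft}). The second accounts for
$q$, by Euler's reflection formula. Fix a basis $(e_j)$ of $\gg^2$ and write
$L_j=L_{e_j}$. In section 5, by rescaling $w$ and differentiating, we
obtain:

\begin{theorem}\label{transport}
There exist a neighborhood $U$ of $0$ in $\gg^2$ and smooth functions
$b_t^j(X,Y)$ on $[0,1]\times U$ such that, for every smooth $\phi$,
\begin{equation}\label{=transport}
\partial_tf_t+\sum_jL_j(b_t^jf_t)=0\quad\text{on }[0,1]\times U.
\end{equation}
\end{theorem}

Theorem \ref{main} then follows from an inspection of supports.

The closest earlier work is \cite{aet}. Up to conventions, Theorem
\ref{monodromy} is what the results of \cite[\S 2]{aet} give for the
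Knizhnik-Zamolodchikov associator of Drinfeld \cite{drinfeld}; the formula
for the map is credited there to Calaque. In \cite{aet} the Jacobian is
found indirectly. Parenthesized braids and the pentagon relation show that
it is a cocycle, a cohomology computation from \cite{at} shows that it is a
coboundary, and the theory of the Gamma function of an associator identifies
it. Convergence is then proved separately. Our contribution is to replace
all of this by the two calculations of section 4, which take place in the
adjoint representation of $\gg_\C$ and involve no formal series.

The remaining ideas are borrowed, though we prove everything we use. The
passage from a Jacobian to the Kashiwara-Vergne equations comes from
\cite{at}, the device of taking real parts from \cite{aet}, and the final
argument from \cite{kv}. Proposition \ref{beta} is an elementary instance of
the product formulas for determinants of periods of Varchenko
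\cite{varchenko}, Loeser and Sabbah \cite{ls}, and Saito and Terasoma
\cite{st}; as in \cite{ls}, it is derived from a difference equation.
Variations of the monodromy of (\ref{=fuchs}) were used to compare Poisson
structures in \cite{hitchin,amalkin,an}. A Gamma function variant of Duflo's
factor appears already in \cite{motives}.

\section{Preliminaries}

We fix a norm on $\gg_\C$, and use the operator norm for endomorphisms.

\subsection{Group valued functions}
We use matrix notation: $k\inv\partial k$ and $\partial k\,k\inv$ are the
left and right logarithmic derivatives of a group valued function $k$, and
$z^x=\exp(x\log z)$. If $\beta$ is a holomorphic $\gg_\C$-valued function on
a simply connected domain, the equation $F'F\inv=\beta$ has a unique
solution with a given value at a given point. It depends holomorphically on
parameters, and two solutions differ by a constant right factor. For a
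function $k(s,t)$ of two variables one has the Maurer-Cartan identity
\begin{equation}\label{=mc}
\partial_t(k\inv\partial_sk)=\Ad(k)\inv\,\partial_s(\partial_tk\,k\inv).
\end{equation}

\subsection{Jacobian and divergence}
For a map $a=\sum a^je_j$ from an open subset of $\gg^2$ or $\gg_\C^2$ to
$\gg_\C^2$, we put $\dv a=\sum_jL_ja^j$. This is the trace of
$A\mapsto L_Aa$. It is related to the Jacobian by a Liouville formula.

\begin{lemma}\label{liouville}
Let $g_t(w)\in G_\C^2$ be holomorphic in $(t,w)$, and put
$\mu_t(w)=\Ad(g_t(w))w$. Assume that $\partial_tg_t\,g_t\inv=a_t\circ\mu_t$,
with $a_t$ holomorphic. Then
\[
\partial_tJ_{g_t}=\big((\dv a_t)\circ\mu_t\big)\,J_{g_t}.
\]
\end{lemma}

\begin{proof}
Fix $w$ and $A$, write $D_t=D_{g_t}(w)$, and let
$k(s,t)=g_t(\Ad(e^{sA})w)\,e^{sA}$. Then
$\partial_tk\,k\inv=a_t(\Ad(k)w)$, and at $s=0$ we have
\[
k\inv\partial_sk=D_tA,\qquad
\partial_s(\Ad(k)w)=[\Ad(g_t)D_tA,\mu_t(w)].
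\]
Thus (\ref{=mc}) reads $\partial_tD_t=\Ad(g_t)\inv N_t\Ad(g_t)D_t$, where
$N_t$ is the endomorphism $B\mapsto(L_Ba_t)(\mu_t(w))$. Hence
$\partial_t\det D_t=\tr N_t\,\det D_t$.
\end{proof}

\subsection{The Gamma function}
If the eigenvalues of a matrix $M$ have positive real part, put
$\Gamma(M)=\int_0^\infty e^{-r}r^{M-1}dr$. Triangularizing $M$, one sees
that $\det\Gamma(M)$ is the product of the values of $\Gamma$ at the
eigenvalues. The corresponding scalar formulas therefore give
\begin{equation}\label{=gamma}
\det\Gamma(M+1)=\det M\,\det\Gamma(M),\qquad
\frac{\det\Gamma(n+M)}{\det\Gamma(n+M')}\sim n^{\tr(M-M')}
\end{equation}
as $n\to\infty$, for $M,M'$ of the same size. For $x\in\gg_\C$ near $0$ let
\[
\ell(x)=\log\det\Gamma\Big(1-\frac{\ad x}{2\pi i}\Big),\qquad \ell(0)=0.
\]
This function is holomorphic and invariant under conjugation. If $X\in\gg$,
the spectrum of $\ad X$ is stable under complex conjugation, so
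$\overline{\ell(X)}=\ell(-X)$. The reflection formula
$\Gamma(1-\frac a{2\pi i})\Gamma(1+\frac a{2\pi i})=\frac{a/2}{\sinh(a/2)}$
now yields
\begin{equation}\label{=reflection}
\operatorname{Re}\ell(X)=-\log q(X)\qquad(X\in\gg\text{ near }0).
\end{equation}

\section{General facts about the Fuchsian equation}

The material of this section is classical. In this section and the next,
$w=(x,y)$ lies in the open set $\Omega\subset\gg_\C^2$ defined by
$\norm{\ad x}+\norm{\ad y}<\frac12$. We also write $x_0=x$ and $x_1=y$.

\subsection{Local solutions}
At $p=0,1,\infty$ we use the coordinates $\zeta=z$, $z-1$, $1/z$. Equation
(\ref{=fuchs}) becomes $\zeta\,\partial_\zeta F\,F\inv=\alpha(\zeta)$, where
$\alpha=\sum_{n\geq0}\alpha_n\zeta^n$ is, respectively,
\[
x-\frac{\zeta}{1-\zeta}\,y,\qquad y+\frac{\zeta}{1+\zeta}\,x,\qquad
-x-\frac1{1-\zeta}\,y.
\]
In each case $\norm{\ad\alpha_n}<\frac12$ for all $n$.

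\begin{lemma}\label{local}
There is a solution of the form $H_p(\zeta)\,\zeta^{\alpha_0}$, where
$H_p\in G_\C$ is holomorphic in $(\zeta,w)$ for $|\zeta|<1$, $w\in\Omega$,
and equals $1$ if $\zeta=0$ or $w=0$. Conjugating both $x$ and $y$ by an
element of $G_\C$ near $1$ conjugates $H_p$ by that element.
\end{lemma}

\begin{proof}
We first solve the linear equation $\zeta\sigma'=[\alpha,\sigma]$ by a
series $\sigma=\sum\sigma_n\zeta^n$ with $\sigma_0=\alpha_0$. The condition
is
\[
(n-\ad\alpha_0)\sigma_n=\sum_{m<n}[\alpha_{n-m},\sigma_m]\qquad(n\geq1).
\]
It determines $\sigma_n$, and since $n/2\leq n-\frac12$ it gives
$\norm{\sigma_n}\leq\norm{\alpha_0}$ by induction. So $\sigma$ is
holomorphic for $|\zeta|<1$, $w\in\Omega$, and the same holds for
$\beta=(\alpha-\sigma)/\zeta$. Note that $\sigma'=[\beta,\sigma]$.

Define $H_p$ by $H_p'H_p\inv=\beta$ and $H_p(0)=1$. Then
$\Ad(H_p)\inv\sigma$ is constant, so $\sigma=\Ad(H_p)\alpha_0$. Hence
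$F=H_p\zeta^{\alpha_0}$ satisfies
$\zeta\,\partial_\zeta F\,F\inv=\zeta\beta+\sigma=\alpha$. The other
assertions are clear from the construction.
\end{proof}

\subsection{Proof of the first statement of Theorem \ref{monodromy}}
On the lower half plane we use principal logarithms. The three solutions
\[
F_0=H_0(z)\,z^x,\qquad F_1=H_1(z-1)\,(z-1)^y,\qquad
F_\infty=H_\infty(1/z)\,z^{x+y}
\]
extend to this half plane, and we put $c_p=F_\infty\inv F_p$ for $p=0,1$. By
Lemma \ref{local}, $c$ is holomorphic on $\Omega$, $c(0)=1$, and for
$k\in G_\C$ near $1$
\begin{equation}\label{=equivariance}
c_p(\Ad(k)x,\Ad(k)y)=k\,c_p(x,y)\,k\inv.
\end{equation}

Let $\gamma_p$ be a loop which goes from $-2i$ towards $p$ in the lower half
plane, turns once counterclockwise around $p$, and returns the same way.
Continuation along $\gamma_p$ changes $F_p$ into $F_pe^{2\pi ix_p}$, hence
$F_\infty$ into $F_\infty M_p$, where $M_p=c_pe^{2\pi ix_p}c_p\inv$. The
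counterclockwise circle $|z|=2$ is homotopic to $\gamma_1$ followed by
$\gamma_0$, so it changes $F_\infty$ into $F_\infty M_0M_1$. By the formula
for $F_\infty$, it also changes $F_\infty$ into
$F_\infty e^{2\pi i(x+y)}$. This proves (\ref{=product}). \qed

\subsection{The adjoint representation}
From now on $0<z<1$, and the $F_p$ are continued to this interval from
below. Put $P=\ad x$, $Q=\ad y$ and $T(z)=\Ad(F_0(z))\inv$, so that
\begin{equation}\label{=T}
T'=-T\Big(\frac Pz+\frac Q{z-1}\Big).
\end{equation}

\begin{lemma}\label{adjoint}
1. $\det\Ad(c_1)=1$.

\noindent 2. $T(z)=C\,(1-z)^{-Q}R(z)$, where $C$ is a constant of
determinant $1$, $R$ is holomorphic for $|z-1|<1$, and $R(1)=1$.

\noindent 3. The function $z^{1/2}(1-z)^{1/2}\,T(z)$ is bounded on $(0,1)$.
\end{lemma}

\begin{proof}
The functions $\det\Ad(F_p)$ have logarithmic derivative $\tr\ad\omega$.
Their behavior at $p$ then gives
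\[
\det\Ad(F_0)=z^{\tr P}(1-z)^{\tr Q},\qquad
\det\Ad(F_1)=\det\Ad(F_\infty)=z^{\tr P}(z-1)^{\tr Q}.
\]
This proves the first statement. Next, $F_0$ is the product of
$H_1(z-1)(1-z)^y$ by a constant on the right. So $T$ has the stated form
with $R(z)=\Ad(H_1(z-1))\inv$, and
$\det C=\lim_{z\to1}(1-z)^{\tr Q}\det T(z)=1$. The last statement follows
from this form of $T$ near $1$ and from $T=z^{-P}\Ad(H_0)\inv$ near $0$,
since $\norm P$ and $\norm Q$ are less than $\frac12$.
\end{proof}

\section{A formula for the Jacobian}

\subsection{The Beta integral}
If $P$ and $Q$ were scalars, $T$ would be $z^{-P}(1-z)^{-Q}$, and its
integral would be Euler's Beta function. In general Euler's formula remains
true for the determinant.

\begin{proposition}\label{beta}
The endomorphism $B=\int_0^1T(z)\,dz$ satisfies
\[
\det B=\frac{\det\Gamma(1-P)\,\det\Gamma(1-Q)}{\det\Gamma(2-P-Q)}.
\]
\end{proposition}

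\begin{proof}
For $n\geq0$ let $B_n=\int_0^1z^nT\,dz$. By (\ref{=T}),
\[
\big(z^{n+1}(1-z)T\big)'=z^nT\cdot(n+1-P)-z^{n+1}T\cdot(n+2-P-Q).
\]
We integrate over $(0,1)$. By Lemma \ref{adjoint} the integrals converge and
the boundary terms vanish, so $B_n(n+1-P)=B_{n+1}(n+2-P-Q)$. By the first
formula in (\ref{=gamma}), the number
\[
d=\det B_n\;\frac{\det\Gamma(n+2-P-Q)}{\det\Gamma(n+1-P)}
\]
is independent of $n$. By the second, and because $\det C=1$, it is the
limit of $\det(n^{1-Q}C\inv B_n)$. The substitution $z=1-r/n$ gives
\[
n^{1-Q}C\inv B_n=\int_0^n(1-r/n)^n\,r^{-Q}\,R(1-r/n)\,dr.
\]
By Lemma \ref{adjoint}, $zR(z)$ is bounded on $(0,1)$. For $n\geq2$ the
integrand is therefore bounded by a fixed multiple of
$e^{-r/2}(r^{1/2}+r^{-1/2})$, and the integral tends to
$\int_0^\infty e^{-r}r^{-Q}dr=\Gamma(1-Q)$. Thus $d=\det\Gamma(1-Q)$, and
the case $n=0$ is the proposition.
\end{proof}

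\subsection{Variation of the constants $c_p$}
Fix $w\in\Omega$ and $A=(A_0,A_1)\in\gg_\C^2$. A superscript $s$ will
indicate that $w$ is replaced by $\Ad(e^{sA})w$, and $\delta$ will denote
the derivative at $s=0$. By (\ref{=jacdef}), the endomorphism
$E=\Ad(c(w))D_c(w)$ of $\gg_\C^2$ is given by
\[
E(A_0,A_1)=(\kappa_0,\kappa_1),\qquad
\kappa_p=\delta(c_p^se^{sA_p})\,c_p\inv.
\]

\begin{proposition}\label{variation}
1. If $A_0=A_1$, then $\kappa_0=\kappa_1=A_0$.

\noindent 2. In general, $\kappa_1-\kappa_0=\Ad(c_0)\,B\,(1-P-Q)(A_1-A_0)$.
\end{proposition}

\begin{proof}
1. In this case $c_p^se^{sA_p}=e^{sA_0}c_p$, by (\ref{=equivariance}).

2. For a $\gg_\C$-valued function $\psi$ put
$\nabla\psi=\psi'-[\omega,\psi]$. For every solution $F$ of (\ref{=fuchs}),
\begin{equation}\label{=nabla}
(\Ad(F)\inv\psi)'=\Ad(F)\inv\nabla\psi.
\end{equation}
For $p=0,1$ consider the following solution of $F'F\inv=\omega^s$, written
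in three ways:
\[
F_p^se^{sA_p}=H_p^s(z-p)\,e^{sA_p}\,(z-p)^{x_p}
=F_\infty^s\,c_p^se^{sA_p}.
\]
Let $\psi_p=\delta(F_p^se^{sA_p})F_p\inv$. By (\ref{=mc}) and
(\ref{=nabla}),
\[
\nabla\psi_p=\delta\omega=\frac{[A_0,x]}z+\frac{[A_1,y]}{z-1}.
\]
The second expression shows that $\psi_p$ is holomorphic at $p$, with
$\psi_p(p)=A_p$. The third shows that
$\psi_p=\delta F_\infty^s\,F_\infty\inv+\Ad(F_\infty)\kappa_p$. Since
$F_\infty\inv=c_0F_0\inv$, we get
\begin{equation}\label{=difference}
\kappa_1-\kappa_0=\Ad(c_0)\,T\,(\psi_1-\psi_0).
\end{equation}

We compare $\psi_p$ with the affine function $\Lambda(z)=(1-z)A_0+zA_1$.
Writing $\Lambda=A_p+(z-p)(A_1-A_0)$ in the bracket with $x_p$, we find
\[
\nabla\Lambda=\delta\omega+S,\qquad S=(1-P-Q)(A_1-A_0).
\]
By (\ref{=nabla}), the derivative of $T\,(\Lambda-\psi_p)$ is therefore
$TS$. Moreover $\Lambda-\psi_p=O(z-p)$, so $T\,(\Lambda-\psi_p)$ tends to
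$0$ at $p$ by Lemma \ref{adjoint}. Hence
\[
T\,(\Lambda-\psi_p)=\Big(\int_p^zT\Big)S\qquad(p=0,1).
\]
Subtracting, we obtain $T\,(\psi_1-\psi_0)=BS$, and we conclude by
(\ref{=difference}).
\end{proof}

\subsection{End of proof of Theorem \ref{monodromy}}
By Proposition \ref{variation}, $E$ is the identity on the diagonal of
$\gg_\C^2$, and it induces $\Ad(c_0)B(1-P-Q)$ on the quotient by the
diagonal. On the other hand $\det\Ad(c)=\det\Ad(c_0)$, by Lemma
\ref{adjoint}. Thus
\[
J_c(w)=\frac{\det E}{\det\Ad(c)}=\det B\,\det(1-P-Q).
\]
Formula (\ref{=jacobian}) now follows from Proposition \ref{beta} and
(\ref{=gamma}). \qed

\section{Proof of Theorems \ref{transport} and \ref{main}}

\subsection{Proof of Theorem \ref{transport}}
Let $|t|<2$. The points of $\gg_\C^2$ considered below lie in small
neighborhoods of $0$ which do not depend on $t$. Put
\[
g_t(w)=c\Big(\frac{tw}{2\pi i}\Big),\qquad \mu_t(w)=\Ad(g_t(w))w.
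\]
The differential of $\mu_1$ at $0$ is the identity, so $\mu_1$ has a local
inverse. Since $\mu_t(w)=t\inv\mu_1(tw)$, the map $\mu_t$ has the inverse
$W\mapsto t\inv\mu_1\inv(tW)$, which is holomorphic in $(t,W)$, including at
$t=0$. We can thus define
\[
a_t=(\partial_tg_t\,g_t\inv)\circ\mu_t\inv,\qquad\text{so that}\quad
\partial_t\mu_t=[a_t\circ\mu_t,\mu_t].
\]

Let $(X,Y)=\mu_t(x,y)$. At the point $tw/2\pi i$, the two formulas of
Theorem \ref{monodromy} read
\[
Z_t(X,Y)=x+y,\qquad \log J_{g_t}(x,y)=\ell(tx)+\ell(ty)-\ell(t(x+y)).
\]
We differentiate them in $t$, with $x,y$ fixed. The first gives
\begin{equation}\label{=kv1}
\partial_tZ_t+\sum_ja_t^jL_jZ_t=0.
\end{equation}
For the second, put $\lambda_t(x)=\partial_t(\ell(tx))$; this is an invariant
function of $x$. Since $X$ is conjugate to $x$ and $Y$ to $y$, Lemma
\ref{liouville} gives
\begin{equation}\label{=kv2}
(\dv a_t)(X,Y)=\lambda_t(X)+\lambda_t(Y)-\lambda_t(Z_t(X,Y)).
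\end{equation}

Now restrict $(X,Y)$ to a small neighborhood $U$ of $0$ in the real space
$\gg^2$, and let $b_t^j=\operatorname{Re}a_t^j$. Consider the vector field
$\xi=\partial_t+\sum_jb_t^jL_j$ on $[0,1]\times U$, and put
$\rho_t(X)=\partial_t(\log q(tX))$. The map $Z_t$ and the fields $L_j$ are
real. In view of (\ref{=reflection}), the real parts of (\ref{=kv1}) and
(\ref{=kv2}) are
\[
\xi Z_t=0,\qquad \dv b_t=-\rho_t(X)-\rho_t(Y)+\rho_t(Z_t).
\]
By the first equation, $\xi$ annihilates $\phi(Z_t)$ and maps
$\log q(tZ_t)$ to $\rho_t(Z_t)$. By the invariance of $q$, it maps
$\log q(tX)$ to $\rho_t(X)$ and $\log q(tY)$ to $\rho_t(Y)$. The second
equation therefore gives $\xi f_t=-(\dv b_t)f_t$, which is
(\ref{=transport}). \qed

\subsection{Convolution of germs}\label{s-germs}
Let $V$ be an open ball centered at $0$ in $\gg$ on which $q>0$ and $\exp$
is a diffeomorphism. We shrink $U$ to an open set such that
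$Z_t(U)\subset V$ for all $t\in[0,1]$.

\begin{lemma}\label{support}
Compatible germs $\gu,\gv$ have compactly supported representatives $u,v$
such that $\supp u\times\supp v\subset U$ and, for some $\epsilon>0$,
\begin{equation}\label{=proper}
\norm{Z_t(X,Y)}\geq\epsilon\,(\norm X+\norm Y)
\end{equation}
whenever $X\in\supp u$, $Y\in\supp v$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
Start with any representatives. It is enough to prove (\ref{=proper}) near
$(0,0)$, since we may then multiply $u$ and $v$ by a cutoff function. If no
$\epsilon$ and no neighborhood will do, there are $t_n\in[0,1]$ and
$(X_n,Y_n)\in\supp u\times\supp v$ such that $r_n=\norm{X_n}+\norm{Y_n}$ is
positive, $r_n\to0$ and $Z_{t_n}(X_n,Y_n)/r_n\to0$. Now
$Z_{t_n}(X_n,Y_n)=X_n+Y_n+O(r_n^2)$. So along a subsequence $X_n/r_n$ and
$-Y_n/r_n$ have a common limit, of norm $\frac12$. It lies in $C_0[\gu]$ and
in $-C_0[\gv]$, a contradiction.
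\end{proof}

For such representatives, $\gu\ast_\gg\gv$ is the germ of $u\ast_\gg v$ at
$0$, and $\eta(\gu)\ast_G\eta(\gv)$ is the germ of $\eta(u)\ast_G\eta(v)$ at
$1$. By (\ref{=proper}) for $t=0$ and $t=1$, these germs depend only on the
restriction of $u\otimes v$ to an arbitrarily small neighborhood of $(0,0)$,
hence only on $\gu$ and $\gv$.

\subsection{End of proof of Theorem \ref{main}}
Let $\gu,\gv$ be compatible invariant germs, and take $u,v,\epsilon$ as in
Lemma \ref{support}. Define distributions $\theta_j$ on $U$ by
$\langle\theta_j,f\rangle=\langle u\otimes v,L_jf\rangle$. They are supported
in $\supp u\times\supp v$. By invariance, there is an $r>0$ such that they
all vanish on the set $\norm X+\norm Y<r$. By (\ref{=proper}),
\begin{equation}\label{=far}
\norm{Z_t}\geq\epsilon r\quad\text{on }\supp\theta_j,
\quad\text{for all }t\in[0,1].
\end{equation}

Let $V'=\{X\in V:\norm X<\epsilon r\}$, and let $h$ be a test function on
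$G$ supported in $\exp V'$. Let $\phi$ be the test function equal to
$q\cdot(h\circ\exp)$ on $V$ and to $0$ elsewhere. Define $f_t$ by
(\ref{=ft}), and put $\Psi(t)=\langle u\otimes v,f_t\rangle$. Since
\[
f_0=q(X+Y)\,h(e^{X+Y}),\qquad f_1=q(X)\,q(Y)\,h(e^Xe^Y),
\]
we have $\Psi(0)=\langle\eta(u\ast_\gg v),h\rangle$ and
$\Psi(1)=\langle\eta(u)\ast_G\eta(v),h\rangle$. The support of $\phi$ is
contained in $V'$, so by (\ref{=far}) the supports of $f_t$ and $\theta_j$
are disjoint. Theorem \ref{transport} gives
\[
\Psi'(t)=-\sum_j\langle\theta_j,b_t^jf_t\rangle=0.
\]
Thus $\eta(u\ast_\gg v)$ and $\eta(u)\ast_G\eta(v)$ agree on the
neighborhood $\exp V'$ of $1$, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{aet} A. Alekseev, B. Enriquez, C. Torossian, {\em Drinfeld
associators, braid groups and explicit solutions of the Kashiwara-Vergne
equations}, Publ. Math. IH\'ES {\bf 112} (2010), 143--189; arXiv:0903.4067
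(section numbers refer to this version).

\bibitem{akkn} A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, {\em
Goldman-Turaev formality implies Kashiwara-Vergne}, Quantum Topol. {\bf 11}
(2020), 657--689.

\bibitem{amalkin} A. Alekseev, A. Malkin, {\em The hyperbolic moduli space
of flat connections and the isomorphism of symplectic multiplicity spaces},
arXiv:dg-ga/9603017.

\bibitem{am} A. Alekseev, E. Meinrenken, {\em On the Kashiwara-Vergne
conjecture}, Invent. Math. {\bf 164} (2006), 615--634.

\bibitem{an} A. Alekseev, F. Naef, {\em Goldman-Turaev formality from the
Knizhnik-Zamolodchikov connection}, C. R. Math. Acad. Sci. Paris {\bf 355}
(2017), 1138--1147.

\bibitem{at} A. Alekseev, C. Torossian, {\em The Kashiwara-Vergne conjecture
and Drinfeld's associators}, Ann. of Math. {\bf 175} (2012), 415--463.

\bibitem{ads} M. Andler, A. Dvorsky, S. Sahi, {\em Kontsevich quantization
and invariant distributions on Lie groups}, Ann. Sci. \'Ecole Norm. Sup.
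{\bf 35} (2002), 371--390.

\bibitem{ast} M. Andler, S. Sahi, C. Torossian, {\em Convolution of
invariant distributions: proof of the Kashiwara-Vergne conjecture}, Lett.
Math. Phys. {\bf 69} (2004), 177--203; arXiv:math/0104100.

\bibitem{drinfeld} V. G. Drinfeld, {\em On quasitriangular quasi-Hopf
algebras and on a group that is closely connected with
${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. {\bf 2}
(1991), 829--860.

\bibitem{duflo} M. Duflo, {\em Op\'erateurs diff\'erentiels bi-invariants
sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. {\bf 10} (1977),
265--288.

\bibitem{hitchin} N. Hitchin, {\em Frobenius manifolds}, in Gauge theory and
symplectic geometry (Montr\'eal, 1995), Kluwer, 1997, 69--112.

\bibitem{kv} M. Kashiwara, M. Vergne, {\em The Campbell-Hausdorff formula
and invariant hyperfunctions}, Invent. Math. {\bf 47} (1978), 249--272.

\bibitem{km} H. Kawamura, T. Maesaka, {\em Kashiwara-Vergne relation for
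multiple zeta values}, arXiv:2611.37319.

\bibitem{motives} M. Kontsevich, {\em Operads and motives in deformation
quantization}, Lett. Math. Phys. {\bf 48} (1999), 35--72.

\bibitem{konts} M. Kontsevich, {\em Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. {\bf 66} (2003), 157--216.

\bibitem{ls} F. Loeser, C. Sabbah, {\em \'Equations aux diff\'erences finies
et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math.
Helv. {\bf 66} (1991), 458--503.

\bibitem{rouviere} F. Rouvi\`ere, {\em D\'emonstration de la conjecture de
Kashiwara-Vergne pour l'alg\`ebre $\mathfrak{sl}(2)$}, C. R. Acad. Sci.
Paris {\bf 292} (1981), 657--660.

\bibitem{st} T. Saito, T. Terasoma, {\em Determinant of period integrals},
J. Amer. Math. Soc. {\bf 10} (1997), 865--937.

\bibitem{torossian} C. Torossian, {\em Sur la conjecture combinatoire de
Kashiwara-Vergne}, J. Lie Theory {\bf 12} (2002), 597--616.

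\bibitem{varchenko} A. N. Varchenko, {\em The Euler beta-function, the
Vandermonde determinant, the Legendre equation, and critical values of
linear functions on a configuration of hyperplanes I}, Math. USSR-Izv.
{\bf 35} (1990), 543--571.

\bibitem{vergne} M. Vergne, {\em Le centre de l'alg\`ebre enveloppante et la
formule de Campbell-Hausdorff}, C. R. Acad. Sci. Paris {\bf 329} (1999),
767--772.

\end{thebibliography}

\end{document}
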